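# A measure-theoretic proof that classifications of admissibility have maximal Scott rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Harrison-Trainor and Marks proved that a $\Delta^1_1$ classification of the relation $\omega_1^x=\omega_1^y$ by countable structures sends some real $x$ to a structure of Scott rank $\omega_1^x+1$. We give a short proof that works for every $x$ and also yields the form of their theorem with a parameter. Its only construction is a decreasing sequence of compact sets of positive Lebesgue measure.

## 1. Introduction

Let $\mathscr L$ be a recursive language and $S(\mathscr L)$ the space of $\mathscr L$-structures with domain $\omega$. A *classification* is a map $\Phi:2^\omega\to S(\mathscr L)$ such that
$$\Phi(x)\cong\Phi(y)\iff\omega_1^x=\omega_1^y .$$

**Theorem.** *Let $\Phi$ be a $\Delta^1_1(z)$ classification. Then $\mathrm{SR}(\Phi(x))=\omega_1^x+1$*

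*(a) for every $x\ge_T z$, and so for every $x$ if $\Phi$ is $\Delta^1_1$;*

*(b) more generally, for every $x$ such that $\omega_1^x$ is $z$-admissible.*

### Previous results

The upper bound $\omega_1^x+1$ is due to Nadel [Na], and the lower bound $\omega_1^x$ to Chan [Ch]. The difficulty is to exclude the value $\omega_1^x$.

Chan, Harrison-Trainor and Marks [CHM] excluded it when $\sigma=\omega_1^x$ satisfies
$$L_\sigma[z]\models\Sigma_2\text{-}\mathsf{KP}\qquad\text{and}\qquad L_\sigma[z]\prec_1L_{\omega_1^{L[z]}}[z].$$
Such a $\sigma$ is $z$-admissible, so (b) contains their main theorem. Their proof uses Steel's class forcing, a product lemma, a $\Sigma_2$ form of Jensen's model existence theorem, overspill, and Chan's lower bound. They asked whether the conclusion holds for all $x$ when $\Phi$ is $\Delta^1_1$.

Under determinacy hypotheses, the existence of one such $x$ also follows from Becker [Be1]. Later Becker [Be2] proved a general dichotomy: if $f$ is hyperarithmetic and $x\equiv_h y$ implies $f(x)\cong f(y)$, then either $f$ is constant up to isomorphism or $\mathrm{SR}(f(0))=\omega_1^{CK}+1$. Its relativization implies (a), so I claim no priority for the statement above.

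The shortest earlier argument that I know compares Borel ranks; an argument of this kind appears in Harrison-Trainor's survey [HT]. (I have not examined the proof in [Be2].) If $\mathrm{SR}(\Phi(x))\le\sigma=\omega_1^x$, then $\{y:\omega_1^y=\sigma\}$ is $\mathbf\Pi^0_{\sigma+1}$. This contradicts Steel's theorem that the set is $\mathbf\Pi^0_{\sigma+2}$ and no simpler ([St]; see also [Ma]). The deduction is brief, but the difficulty lies in Steel's theorem, which rests on forcing with tagged trees and a retagging analysis of the forcing relation.

### What is new

The contribution is the proof. Passing to Borel ranks discards the fact that each isolating formula defines a *hyperarithmetic* set. If this fact is kept, Steel's theorem can be replaced by the elementary lemma of Section 3. The lemma adapts the construction by Chong, Nies and Yu [CNY] of a $\Delta^1_1$-random real that is not $\Pi^1_1$-Martin-Löf random.

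The proof of (a) uses no forcing relation, no model existence theorem, no ill-founded model and no lower bound on Borel ranks. Chan's lower bound comes out as part of the conclusion. Besides basic hyperarithmetic theory, the proof uses four classical facts, all of which are proved in Section 5.

Part (b) follows from (a) by changing the representative $x$. Only this step uses Sacks's theorem on countable admissible ordinals.

## 2. Preliminaries

Fix a real $x$, and put $\sigma=\omega_1^x$ and $\mathbb A=L_\sigma[x]$. We write *hyp* for $\Delta^1_1(x)$. There are only countably many hyp sets. Call a real $y$ *low* if $\omega_1^{x\oplus y}=\sigma$.

Let $\mu$ be the coin-tossing measure on $2^\omega$. Write $[s]$ for the set of reals extending a string $s$, and $[T]$ for the set of paths through a binary tree $T$. The number $\mu[T]=\inf_k2^{-k}|T\cap2^k|$ is uniformly arithmetic in $T$.

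We use the following textbook material [Ba, Sa3].

- The set $\mathbb A$ is admissible, so it satisfies $\Sigma$-collection and admits definitions by $\Sigma$-recursion. Its reals are the hyp reals. The sets with Borel codes in $\mathbb A$ are the hyp sets.
- If $\varphi\in\mathbb A$ is an infinitary formula and $\bar b\in\omega^{<\omega}$, then $\{N\in S(\mathscr L):N\models\varphi(\bar b)\}$ is hyp.
- The hyp reals can be listed as $(h_e)_{e\in D}$, with $D\subseteq\omega$, so that the relation "$e\in D$ and $s\subset h_e$" is $\Pi^1_1(x)$.

**Scott rank.** We use the definition in [CHM]. Given a structure $M$ and a fragment $\mathcal F$, the $\mathcal F$-type of a tuple is *isolated* if one of its formulas implies all the others in $M$. We call $M$ *$\mathcal F$-atomic* if every tuple has an isolated $\mathcal F$-type.

Let $\mathcal F_0$ be first-order logic, and take unions at limits. Let $\mathcal F_{\alpha+1}$ be the least fragment containing $\mathcal F_\alpha$ and the conjunction of each nonisolated $\mathcal F_\alpha$-type realized in $M$. Then $\mathrm{SR}(M)$ is the least $\alpha$ such that $M$ is $\mathcal F_\alpha$-atomic.

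If $M$ is hyp, this is a $\Sigma$-recursion in $\mathbb A$. Hence $\mathcal F_\alpha\subseteq\mathbb A$ for all $\alpha\le\sigma$.

**The four classical facts.**

**Fact 1** (regularity). *Every hyp set of positive measure contains $[T]$ for some hyp tree $T$ with $\mu[T]>0$.*

**Fact 2.** *If a low real belongs to a $\Pi^1_1(x)$ set $P$, then it belongs to a hyp subset of $P$.*

**Fact 3** (Sacks [Sa1], Tanaka [Ta]). *Almost every real is low.*

**Fact 4** (Nadel [Na]). *If $M$ is hyp, then $\mathrm{SR}(M)\le\sigma+1$.*

## 3. The lemma

**Lemma.** *Suppose that each of $U_0,U_1,\ldots\subseteq 2^\omega$ has measure one and is a union of hyp sets. Then $\bigcap_nU_n$ contains a real that is not low.*

Neither the unions nor the sequence $(U_n)$ need be effective.

*Proof.* Enlarge the list $(U_n)$ so that it includes the complement of every null hyp set. Put
$$V_n=\bigcup_{e\in D}\,[\,h_e\restriction(e+n)\,],\qquad P=\bigcap_nV_n .$$
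Each $V_n$ is open, contains every hyp real, and has measure at most $2^{1-n}$. So $P$ is null. It is $\Pi^1_1(x)$, because that class is closed under number quantifiers.

We choose hyp trees $T_n$ with $\mu[T_n]>0$, starting from $T_0=2^{<\omega}$, such that
$$[T_{n+1}]\subseteq[T_n]\cap V_n\cap U_n .$$

Given $T_n$, define a real $h$ bit by bit, always taking the least bit that keeps $\mu([T_n]\cap[h\restriction k])>0$. This real is arithmetic in $T_n$, hence hyp. So some $s\subset h$ has $[s]\subseteq V_n$.

Since $U_n$ has measure one and is a countable union of hyp sets, some hyp $B\subseteq U_n$ meets $[T_n]\cap[s]$ in positive measure. Apply Fact 1 to $[T_n]\cap[s]\cap B$ to obtain $T_{n+1}$.

By compactness there is $y\in\bigcap_n[T_n]$, and then $y\in P\cap\bigcap_nU_n$. If $y$ were low, Fact 2 would place it in a hyp subset of $P$. That subset is null, so its complement is one of the $U_n$, a contradiction. ∎

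## 4. Proof of the theorem

**(a)** Let $x\ge_Tz$, and use the notation of Section 2. The structure $M=\Phi(x)$ and the map $y\mapsto N_y=\Phi(x\oplus y)$ are hyp. Since $\Phi$ is a classification,
$$N_y\cong M\iff y\text{ is low}.\tag{1}$$

By Fact 4, it suffices to refute $\mathrm{SR}(M)\le\sigma$. If this inequality holds, then $M$ is $\mathcal F$-atomic for a countable fragment $\mathcal F\subseteq\mathbb A$. For each tuple $\bar a$ of $M$, choose $\varphi_{\bar a}\in\mathcal F$ isolating its type. By the uniqueness of countable atomic models, a structure $N\in S(\mathscr L)$ is isomorphic to $M$ if and only if

(i) $N$ satisfies every sentence $\theta\in\mathcal F$ true in $M$, and

(ii) every tuple $\bar b$ of $N$ satisfies some $\varphi_{\bar a}$ with $|\bar a|=|\bar b|$.

We recall the reason. The conditions are clearly necessary. Conversely, by (i), any tuple of $N$ satisfying $\varphi_{\bar a}$ has the same $\mathcal F$-type as $\bar a$. Suppose a tuple of $M$ and a tuple of $N$ have the same $\mathcal F$-type, as the empty tuples do. Extend either one by an element. The extension satisfies some $\varphi_{\bar c}(\bar v,w)$, so the other tuple satisfies $\exists w\,\varphi_{\bar c}(\bar v,w)$ and has an extension of the same type. A back-and-forth construction now gives $N\cong M$.

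For $\theta$ as in (i) and $\bar b\in\omega^{<\omega}$, put
$$U_\theta=\{y:N_y\models\theta\},\qquad U_{\bar b}=\bigcup_{|\bar a|=|\bar b|}\{y:N_y\models\varphi_{\bar a}(\bar b)\}.$$
These are countably many sets, and each is a union of hyp sets. By (1), (i) and (ii), their intersection is exactly the set of low reals. By Fact 3, each of them therefore has measure one. This contradicts the Lemma.

**(b)** Sacks's theorem [Sa2], relativized, says that for every countable $z$-admissible ordinal $\sigma>\omega$ there is $x'\ge_Tz$ with $\omega_1^{x'}=\sigma$. (This form is stated and proved in [Ch, §2].) Apply it to $\sigma=\omega_1^x$. Then $\Phi(x)\cong\Phi(x')$, and (a) applies to $x'$. ∎

**Remark.** The Lemma fails if its hyp sets are replaced by arbitrary closed sets, since the low reals contain a countable union of closed sets of total measure one. So the argument depends on keeping the effective information that a Borel rank computation discards.

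## 5. Proofs of the classical facts

These are standard arguments. They are included to show that the four facts conceal no substantial work.

### Fact 1

Take Borel codes to be built from clopen sets by complements and $\omega$-indexed unions. By recursion on a code for $B$, we define trees $S_k,T_k$ for $k\in\omega$ such that
$$[S_k]\subseteq B,\qquad[T_k]\cap B=\emptyset,\qquad\mu[S_k]+\mu[T_k]>1-2^{-k}.$$

For clopen $B$, use the trees of $B$ and of its complement. For a complement, exchange the two trees. For $B=\bigcup_iB^i$, put
$$T_k=\bigcap_iT^i_{k+i+1},\qquad S_k=\bigcup_{i\le m}S^i_{k+i+1},$$
where $m$ is least such that the required inequality holds. Such an $m$ exists because the complement of $[T_k]\cup\bigcup_i[S^i_{k+i+1}]$ has measure less than $\sum_i2^{-k-i-1}=2^{-k}$.

Each step is uniformly arithmetic in the sequence of trees it uses, so this is a $\Sigma$-recursion in $\mathbb A$. For codes in $\mathbb A$ the trees are therefore hyp, and $\mu(B)=\sup_k\mu[S_k]$. This proves Fact 1. It also shows:

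$(*)$ The relation $\mu(B)>q$, between a code for $B$ and a rational $q$, is $\Sigma_1$ over $\mathbb A$. ∎

### Facts 2 and 3

Fix an oracle program. Let $X$ be the set of $y$ for which the program, with oracle $x\oplus y$, computes a linear order $<_y$ of $\omega$. Let $B_{n,\alpha}$ be the set of $y\in X$ for which the $<_y$-predecessors of $n$ are well-ordered in type less than $\alpha$. Then
$$B_{n,\alpha}=\bigcup_{\beta<\alpha}\ \bigcap_m\big(\{y\in X:m\not<_yn\}\cup B_{m,\beta}\big).$$
This recursion gives Borel codes for the $B_{n,\alpha}$, $\alpha<\sigma$, by a function that is $\Sigma_1$ over $\mathbb A$. (For $\alpha>0$, index the union by the $L[x]$-least surjection $\omega\to\alpha$, which lies in $\mathbb A$.) In particular, the set
$$W_\alpha=\bigcap_nB_{n,\alpha}=\{y\in X:\ <_y\text{ is a well-order of type at most }\alpha\}$$
is hyp for each $\alpha<\sigma$.

*Fact 2.* By the Kleene–Brouwer normal form for $\Pi^1_1(x)$ sets, we can choose the program so that $P=\{y\in X:\ <_y\text{ is a well-order}\}$. If $y\in P$ is low, then $<_y$ has some type $\alpha<\sigma$. Hence $y\in W_\alpha\subseteq P$. ∎

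*Fact 3.* If $y$ is not low, then $<_y$ has type exactly $\sigma$ for some program. So it suffices to show, for each program, that $W_\sigma\setminus\bigcup_{\alpha<\sigma}W_\alpha$ is null.

Let $q<\mu(W_\sigma)$ be rational. For each $n$, the sets $\bigcap_{m\le n}B_{m,\alpha}$ increase with $\alpha<\sigma$ and cover $W_\sigma$. So one of them has measure greater than $q$. By $(*)$ and $\Sigma$-collection, a single $\alpha<\sigma$ works for all $n$, and then $\mu(W_\alpha)\ge q$. Thus $\mu(W_\sigma)=\sup_{\alpha<\sigma}\mu(W_\alpha)$, as required. ∎

### Fact 4

Write $\bar a\equiv_\alpha\bar b$ if the two tuples have the same $\mathcal F_\alpha$-type in $M$. Each $\equiv_\alpha$-class is defined in $M$ by a single formula of $\mathcal F_{\alpha+1}$.

Suppose $\bar a\equiv_\sigma\bar b$, and let $c\in M$. If no $d$ satisfies $\bar ac\equiv_\sigma\bar bd$, then $\Sigma$-collection gives $\alpha<\sigma$ such that no $d$ satisfies $\bar ac\equiv_\alpha\bar bd$. Let $\psi\in\mathcal F_{\alpha+1}$ define the $\equiv_\alpha$-class of $\bar ac$. Then $\exists w\,\psi(\bar v,w)$ distinguishes $\bar a$ from $\bar b$, a contradiction.

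By back-and-forth, the $\equiv_\sigma$-classes are therefore the automorphism orbits. Each is defined by a formula of $\mathcal F_{\sigma+1}$, so $M$ is $\mathcal F_{\sigma+1}$-atomic. ∎
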